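# A short proof of solvability of the mixed problem in Lipschitz domains, with no condition on the interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor, Ott and Brown solved the mixed Dirichlet–Neumann problem for the Laplacian in a Lipschitz domain, with data in Hardy spaces or in $L^p$ for $p$ near $1$. They assumed that the Dirichlet set has corkscrew points and that the interface has dimension close to $n-2$. We give a short proof that needs no assumption on the interface, and only a lower measure bound on the Dirichlet set. Existence in both kinds of spaces follows by duality from one pointwise estimate, proved with Harnack's inequality. Uniqueness follows by testing the equation with $\arctan u$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain with constant $M\ge1$ and scale $r_0$. Thus each ball of radius $r_0$ centred on $\partial\Omega$ lies in a coordinate cylinder in which $\Omega$ is the region above an $M$-Lipschitz graph. Write $\sigma$ for surface measure, $\Delta(x,r)=B(x,r)\cap\partial\Omega$ for $x\in\partial\Omega$, and $u^*$ for the nontangential maximal function. The aperture of the cones is immaterial, and we take it large.

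Let $\partial\Omega=D\cup N$ be a partition with $D\neq\emptyset$. The $L^p$ mixed problem asks for a harmonic function $u$ in $\Omega$ with

$$
u=f_D\ \text{ on }D,\qquad \partial_\nu u=f_N\ \text{ on }N,\qquad (\nabla u)^*\in L^p(\partial\Omega). \tag{MP}
$$

Boundary values are nontangential limits, taken $\sigma$-almost everywhere.

Let $H^1(\partial\Omega)$ and $H^{1,1}(\partial\Omega)$ be the usual atomic Hardy and Hardy–Sobolev spaces. An $H^1$ atom is supported in a surface ball $\Delta$, has mean zero, and is bounded by $1/\sigma(\Delta)$. An $H^{1,1}$ atom is supported in a surface ball $\Delta$ of radius less than $r_0$, and its tangential gradient is bounded by $1/\sigma(\Delta)$. For $p>1$ put $H^p=L^p$ and $H^{1,p}=W^{1,p}$. As in [TOB], the spaces $H^p(N)$ and $H^{1,p}(D)$ consist of restrictions from $\partial\Omega$, with the quotient norms.

We call (MP) *solvable for $p$* if, for all $f_N\in H^p(N)$ and $f_D\in H^{1,p}(D)$, it has a solution with

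$$
\|(\nabla u)^*\|_{L^p(\partial\Omega)}\le C\big(\|f_N\|_{H^p(N)}+\|f_D\|_{H^{1,p}(D)}\big).
$$

### Previous results

The problem was posed by Kenig [K, Problem 3.2.15]. Special classes of domains were treated by Brown [B], Sykes and Brown [SB], and Lanzani, Capogna and Brown [LCB]. Let $\Lambda$ be the interface, that is, the boundary of $D$ relative to $\partial\Omega$. Ott and Brown [OB] treated all Lipschitz domains when $\Lambda$ is locally a Lipschitz graph. Taylor, Ott and Brown then proved the following.

**Theorem A** ([TOB, Theorem 1.1]). *There is $q_0=q_0(n,M)>2$ with the following property. Suppose that $D$ is relatively open and that*

1. *for $x\in\Lambda$ and $0<r<r_0$ there is $\tilde x\in D\cap\Delta(x,r)$ with $\operatorname{dist}(\tilde x,\Lambda)>r/M$;*
2. *$\Lambda$ is Ahlfors $(n-2+\epsilon)$-regular, where $0\le\epsilon<(q_0-2)/(q_0-1)$.*

*Then (MP) has at most one solution for each $p\ge1$. It is solvable for $p=1$ and for $1<p<q_0(1-\epsilon)/(2-\epsilon)$.*

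Their proof begins with De Giorgi estimates and a Green function for the mixed problem. It estimates solutions with atomic data by combining higher integrability of the gradient, a Whitney decomposition around $\Lambda$, and a representation formula. It then reaches $p>1$ by Shen's real-variable method. Uniqueness uses the existence theorem, generalized Riesz transforms and an approximation lemma.

The later proofs known to me build on this scheme. Brown and Croyle [BC] and Dong and Li [DL] obtain explicit ranges of $p$ under stronger geometric assumptions. Dong and Ulmer [DU] treat variable coefficients, assuming that the pure Neumann and regularity problems are solvable. All of these retain a hypothesis on $\Lambda$.

### What is new

**Theorem 1.** *Let $D\subset\partial\Omega$ be a nonempty Borel set such that, for some $\kappa>0$,*

$$
\sigma(D\cap\Delta(x,r))\ge\kappa r^{n-1}\qquad(x\in D,\ 0<r<r_0). \tag{1}
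$$

*There is $p_*=p_*(n,M,\kappa)>1$ such that (MP) is solvable for $1\le p<p_*$, with a constant depending only on $\Omega$, $\kappa$ and $p$. For every $p\ge1$ there is at most one solution; this needs only $\sigma(D)>0$.*

*Theorem 1 implies Theorem A.* As observed in [TOB], hypothesis 1 gives (1). Indeed, let $x\in D$ and $0<r<r_0$. If $\operatorname{dist}(x,\Lambda)\ge r/4$, put $\tilde x=x$. Otherwise apply hypothesis 1, with radius $r/4$, at a nearest point of $\Lambda$. In both cases $\tilde x\in D\cap\Delta(x,r/2)$ and $\operatorname{dist}(\tilde x,\Lambda)\ge r/(4M)$.

The piece of the boundary graph centred at $\tilde x$ over a ball of radius $r/(8M^2)$ is connected and misses $\Lambda$. Hence it lies in $D\cap\Delta(x,r)$, and (1) holds with $\kappa=\kappa(n,M)$. Now take $q_0=2p_*$. This depends only on $n$ and $M$, and $q_0(1-\epsilon)/(2-\epsilon)\le p_*$ for all $0\le\epsilon<1$. ∎

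So hypothesis 2 can be deleted. As in Theorem A, the exponent is not explicit. We do not compare it numerically with the one produced in [TOB], nor do we recover the explicit ranges of [BC, DL].

The proof uses none of the steps listed after Theorem A, and quotes no result about the mixed problem. Its core is Proposition 5, a pointwise bound for the harmonic function with given values on $D$ and zero Neumann data on $N$. By duality, this bound controls the unknown Neumann data of $u$ on $D$. Then (MP) becomes a pure Neumann problem.

Several ingredients have familiar sources. Gaining a power from a fixed amount of harmonic measure at every scale is in the spirit of Bennewitz and Lewis [BL]. Lemma 3 adapts the argument of Coifman and Rochberg [CR] for small powers of maximal functions. Testing with bounded functions of the solution is standard for equations with $L^1$ data [BG].

## 2. Conventions and classical tools

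Dilate so that $r_0$ is a large constant depending only on $n$ and $M$. From now on, **$c$ and $C$ depend only on $n,M,\kappa$** and on any parameter shown as a subscript. Constants implicit in $\lesssim$ may also depend on $\Omega$ and on the exponents. Functions are real valued. Put

$$
\rho(X,Y)=\min(|X-Y|,1),\qquad \langle G\rangle_\Delta=\frac1{\sigma(\Delta)}\int_\Delta G\,d\sigma,\qquad \mathcal E(u,\phi)=\int_\Omega\nabla u\cdot\nabla\phi .
$$

We use the truncated metric $\rho$ to keep $p_*$ independent of the global shape of $\Omega$.

Let $\mathcal W=W^{1,2}(\Omega)\cap L^\infty(\Omega)$. Boundary values of Sobolev functions are traces. They agree a.e. with nontangential limits when these exist.

We use four classical facts about Lipschitz domains. None involves $D$.

**(H) Harmonic measure** ([D], [CF]; see [K, Chapter 1]). We have $\omega^Y\ll\sigma$. A bounded harmonic function $v$ has nontangential limits a.e., and $v(Y)=\int v\,d\omega^Y$. There are $c_0,\gamma\in(0,\frac14]$, depending only on $n$ and $M$, such that the following local estimates hold whenever $t=\operatorname{dist}(Y,\partial\Omega)\le3$.

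- **(H1)** *Dahlberg's reverse Hölder inequality.* If $\Delta=\Delta(x,c_0\rho(x,Y))$ and $G\ge0$, then
$$\int_\Delta G\,d\omega^Y\le C\,\omega^Y(\Delta)\,\langle G^2\rangle_\Delta^{1/2}.$$
- **(H2)** *Hölder decay.* We have $\omega^Y(\partial\Omega\setminus B(Y,R))\le C(t/R)^{2\gamma}$ for $R\le1$. Integrating in $R$ gives
$$\int\rho(z,Y)^\gamma\,d\omega^Y(z)\le Ct^\gamma.$$
- **(H3)** *The $A_\infty$ lower bound.* Let $r\le1$ and $\lambda>0$. If $t\ge\lambda r$, $E\subset\partial\Omega\cap B(Y,4r)$ and $\sigma(E)\ge\lambda r^{n-1}$, then $\omega^Y(E)\ge c_\lambda$.

**(M) Harnack's inequality up to a Neumann boundary.** Let $X\in\Omega$ and $r\le1$. Suppose that $U\in W^{1,2}(\Omega)$ is nonnegative in $\Omega\cap B(X,r)$, and that $\mathcal E(U,\phi)=0$ for all Lipschitz $\phi$ compactly supported in $B(X,r)$. Then

$$
U(X)\ge\eta\,U(Y)\qquad\text{for }Y\in\Omega\cap B(X,c_1r),
$$

where $\eta,c_1\in(0,1)$ depend only on $n$ and $M$. This is Moser's interior inequality [Mo]: flattening the boundary and reflecting evenly turns $U$ into a solution of a uniformly elliptic equation in divergence form.

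**(G) Green's formula.** If $u$ is harmonic and $(\nabla u)^*\in L^1$, then $u$ and $\nabla u$ have nontangential limits a.e. Let $\Omega_j\uparrow\Omega$ be Verchota's smooth approximating domains [V, Theorem 1.12]. For every bounded $\phi\in C^1(\Omega)$ with nontangential limits a.e., the divergence theorem and dominated convergence give

$$
\lim_{j\to\infty}\int_{\Omega_j}\nabla u\cdot\nabla\phi=\int_{\partial\Omega}\phi\,\partial_\nu u\,d\sigma .
$$

**(P) The pure problems** ([JK], [V], [DK]; see [MT] for arbitrary topology and [Mi] for $n=2$). Let $1\le p\le2$.

- If $h\in H^p(\partial\Omega)$ has mean zero, there is a harmonic $u$ with $\partial_\nu u=h$ and $\|(\nabla u)^*\|_p\lesssim\|h\|_{H^p}$.
- If $g\in H^{1,p}(\partial\Omega)$, there is a harmonic $u$ with boundary values $g$ and $\|(\nabla u)^*\|_p+\|\partial_\nu u\|_{H^p}\lesssim\|g\|_{H^{1,p}}$.

We also use the maximal theorem, Besicovitch's covering lemma, the John–Nirenberg inequality, and the duality $H^1=\mathrm{VMO}^*$ on $\partial\Omega$ [CW]. The last is used in this form: if $h\in L^1$ and $|\int hg\,d\sigma|\le\|g\|_{\mathrm{BMO}}$ for all Lipschitz $g$, then $\|h\|_{H^1}\lesssim1$. Here $\|g\|_{\mathrm{BMO}}=\sup_\Delta\langle|g-\langle g\rangle_\Delta|\rangle_\Delta$.

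## 3. Uniqueness

**Lemma 2.** *Let $u$ be harmonic with $(\nabla u)^*\in L^1$, and let $u_k=k\arctan(u/k)$ for $k\ge1$. Then $u_k\in\mathcal W$ and*

$$
\mathcal E(u_k,u_k)\le\int_{\partial\Omega}u_k\,\partial_\nu u\,d\sigma .
$$

*Proof.* Since $\nabla u_k=(1+u^2/k^2)^{-1}\nabla u$, we have $|\nabla u_k|^2\le\nabla u\cdot\nabla u_k$. Apply (G) with $\phi=u_k$. ∎

Suppose that $u$ solves (MP) with zero data for some $p\ge1$. Then $u_1\,\partial_\nu u=0$ a.e. on $\partial\Omega$. By Lemma 2, $\arctan u$ is constant. Since $u=0$ on $D$ and $\sigma(D)>0$, we get $u=0$. This proves uniqueness.

## 4. A pointwise estimate for the dual problem

Condition (1) passes to points of $\overline D$. Hence no point of $\overline D\setminus D$ is a density point of $N$, and $\sigma(\overline D\setminus D)=0$. We may therefore assume that **$D$ is closed**.

Let $V$ be the space of functions in $W^{1,2}(\Omega)$ whose trace vanishes a.e. on $D$. By Poincaré's inequality, $V$ is a Hilbert space with inner product $\mathcal E$. For $g\in\mathcal W$, define $Sg$ by

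$$
g-Sg\in V,\qquad \mathcal E(Sg,\phi)=0\quad\text{for all }\phi\in V. \tag{2}
$$

Thus $Sg$ is harmonic, equals $g$ on $D$, and has zero weak Neumann data on $N$. The map $S$ is linear and fixes constants. Testing (2) with $(\pm Sg-\|g\|_\infty)_+$ shows that $Sg$ is bounded.

### The majorant

Let $d(X)=\min(\operatorname{dist}(X,D),1)$ be the $\rho$-distance to $D$. For bounded $F\ge0$ on $\partial\Omega$, define

$$
P_tF(X)=\int_{\partial\Omega}\frac{t\,F(z)}{(t+\rho(X,z))^n}\,d\sigma(z),\qquad
TF(X)=\begin{cases}P_{d(X)}F(X),&X\in\overline\Omega\setminus D,\\ F(X),&X\in D.\end{cases}
$$

The function $TF$ is continuous on $\overline\Omega\setminus D$. The triangle inequality gives

$$
P_\tau F(X)\le(1+\lambda)^n\,\frac\tau t\,P_tF(Y)\qquad\text{if }t+\rho(X,Y)\le\lambda\tau. \tag{3}
$$

Let $\mathcal MF(y)=\sup_{r\le1}\langle F\rangle_{\Delta(y,r)}$. Summing over dyadic annuli gives

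$$
TF\le C\,\mathcal MF+\|F\|_1\qquad\text{a.e. on }\partial\Omega. \tag{4}
$$

The next two lemmas bound averages of small powers of $TF$.

**Lemma 3.** *Let $\Delta=\Delta(x,r)$ with $r\le1$, and let $\tau=r+d(x)$. Then*

$$
\langle(TF)^{1/2}\rangle_\Delta\le C\,(P_\tau F(x))^{1/2}.
$$

*Proof.* If $d(x)\ge2r$, then $\tau/3\le d\le\tau$ on $\Delta$. So $TF\le CP_\tau F(x)$ on $\Delta$, by (3).

Otherwise $r\le\tau\le3r$. Write $F=F_1+F_2$ with $F_1=F\chi_{\Delta(x,2r)}$. For $y\in\Delta$ and $z\notin\Delta(x,2r)$ we have $d(y)\le\tau$ and $\tau+\rho(x,z)\le5\rho(y,z)$. Hence $TF_2\le CP_\tau F(x)$ on $\Delta$.

Also $\|F_1\|_1\le Cr^{n-1}P_\tau F(x)$. Since $\mathcal M$ is of weak type $(1,1)$, Kolmogorov's inequality and (4) give

$$
\langle(TF_1)^{1/2}\rangle_\Delta\le C\big(r^{1-n}\|F_1\|_1\big)^{1/2}\le C(P_\tau F(x))^{1/2}.\qquad∎
$$

**Lemma 4.** *Let $\lambda>0$, and let $Y\in\Omega$ satisfy $\lambda d(Y)\le\operatorname{dist}(Y,\partial\Omega)\le3$. Then*

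$$
\int_{\partial\Omega}(TF)^\gamma\,d\omega^Y\le C_\lambda\,(TF(Y))^\gamma .
$$

*Proof.* Put $t=\operatorname{dist}(Y,\partial\Omega)$. Then $t\le3\rho(x,Y)$ for every $x\in\partial\Omega$, and in particular $t\le3d(Y)$. By Besicovitch's lemma, cover $\partial\Omega$ with bounded overlap by balls $\Delta_i=\Delta(x_i,r_i)$, where $r_i=c_0\rho(x_i,Y)$. Then

$$
d(x_i)\le d(Y)+\rho(x_i,Y)\le C_\lambda r_i .
$$

Apply in turn (H1), Jensen's inequality (recall $2\gamma\le\frac12$), Lemma 3 and (3):

$$
\int_{\Delta_i}(TF)^\gamma d\omega^Y
\le C\,\omega^Y(\Delta_i)\big(P_{r_i+d(x_i)}F(x_i)\big)^\gamma
\le C_\lambda\,\omega^Y(\Delta_i)\Big(\frac{r_i}{d(Y)}\,TF(Y)\Big)^\gamma .
$$

Since $r_i\le\rho(\cdot,Y)$ on $\Delta_i$, (H2) gives $\sum_i\omega^Y(\Delta_i)\,r_i^\gamma\le Ct^\gamma\le Cd(Y)^\gamma$. Summing over $i$ finishes the proof. ∎

### The main estimate

**Proposition 5.** *There is $s=s(n,M,\kappa)>2$ such that, for every $g\in\mathcal W$,*

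$$
|Sg|^s\le C\,T\big(|g|^s\chi_D\big)\qquad\text{in }\Omega\text{ and a.e. on }\partial\Omega.
$$

The idea is that harmonic measure puts a fixed part of its mass on $D$, which gains a fixed factor less than $1$. Taking $s$-th roots brings the constants that we lose as close to $1$ as we wish.

*Proof.* Let $s\ge2/\gamma$, to be chosen, and let $\delta>0$. Put

$$
v=Sg,\qquad F=(|g|^s+\delta)\chi_D,\qquad \Phi=(TF)^{1/s},\qquad K=\sup_\Omega\frac v\Phi .
$$

For $X\in\Omega$, choose $z\in D$ with $\rho(X,z)=d(X)$. Integrating over $D\cap\Delta(z,d(X))$ and using (1) gives $TF(X)\ge3^{-n}\kappa\delta$. Thus $K<\infty$. We shall prove $K\le C$, and may assume $K>0$. On the boundary,

$$
v\le\Phi\ \text{ a.e. on }D,\qquad v\le K\Phi\ \text{ a.e. on }N. \tag{5}
$$

*Points near $D$.* Fix $X\in\Omega$ with $\operatorname{dist}(X,D)\le2$. Put $r=d(X)$ and $B=B(X,r/2)$. Then $B$ misses $D$, and $r/2\le d\le3r/2$ on $B$.

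Since $\Omega$ is Lipschitz, there is $Y\in\Omega\cap B(X,c_1r/2)$ with $\operatorname{dist}(Y,\partial\Omega)\ge cr$. There is also $z\in D$ with $|X-z|\le2r$, so $\operatorname{dist}(Y,\partial\Omega)\le3$. By (1) and (H3), applied to $E=D\cap\Delta(z,r)$,

$$
\omega^Y(N)\le\theta^2\qquad\text{for some }\theta=\theta(n,M,\kappa)\in(0,1).
$$

By (3) and Lemma 4 there is $A=A(n,M,\kappa)\ge1$, *independent of $s$*, such that

$$
TF\le A\,TF(X)\ \text{ in }\Omega\cap B,\qquad \Big(\int(TF)^\gamma d\omega^Y\Big)^{1/\gamma}\le A\,TF(X).
$$

Put $m=A^{1/s}\Phi(X)$. Taking $s$-th roots and using $s\gamma\ge2$, we obtain

$$
\Phi\le m\ \text{ in }\Omega\cap B,\qquad \|\Phi\|_{L^2(\omega^Y)}\le m .
$$

Now (5) and the Cauchy–Schwarz inequality give

$$
v(Y)\le\int_D\Phi\,d\omega^Y+K\int_N\Phi\,d\omega^Y\le(1+\theta K)\,m .
$$

The function $Km-v$ is nonnegative in $\Omega\cap B$. Since $B$ misses $D$, (2) allows us to apply (M):

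$$
Km-v(X)\ge\eta\big(Km-v(Y)\big)\ge\eta\big((1-\theta)K-1\big)m .
$$

With $b=1-\eta(1-\theta)<1$, this yields

$$
v(X)\le A^{1/s}(bK+1)\,\Phi(X). \tag{6}
$$

*Points far from $D$.* Since $F$ is supported in $D$, the function $\Phi$ is constant on the set where $\operatorname{dist}(\cdot,D)\ge1$. Let $L$ be the value of the right side of (6) there. We have shown that $v\le L$ where $1\le\operatorname{dist}(\cdot,D)\le2$. Hence

$$
\phi=(v-L)_+\,\chi_{\{\operatorname{dist}(\cdot,D)\ge1\}}
$$

belongs to $V$. By (2), $\mathcal E(\phi,\phi)=\mathcal E(v,\phi)=0$, so $\phi=0$. Thus (6) holds throughout $\Omega$.

*Conclusion.* Taking the supremum in (6) gives $K\le A^{1/s}(bK+1)$. Fix $s\ge2/\gamma$ so large that $A^{1/s}b\le(1+b)/2$. Since $K$ is finite, $K\le C$. Let $\delta\to0$, and apply the result to $g$ and $-g$. This proves the estimate in $\Omega$. On $N$ it follows by taking limits, and on $D$ we have $Sg=g$. ∎

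**Corollary 6.** *For $g\in\mathcal W$ and $s<q<\infty$,*

$$
\|Sg\|_{L^q(\partial\Omega)}\lesssim\|g\|_{L^q(D)},\qquad \|Sg\|_{\mathrm{BMO}}\lesssim\|g\|_{\mathrm{BMO}} .
$$

*Proof.* The first bound follows from Proposition 5, (4) and the maximal theorem in $L^{q/s}$.

For the second, let $\Delta=\Delta(x,r)$ with $r\le1$, and put $\tau=r+d(x)$. Since $S$ fixes constants, we may assume $\langle g\rangle_{\Delta(x,\tau)}=0$. Proposition 5, Lemma 3 and the John–Nirenberg inequality give

$$
\langle|Sg|\rangle_\Delta^s\le\langle|Sg|^{s/2}\rangle_\Delta^2\le CP_\tau(|g|^s)(x)
\lesssim\sum_{j\ge0}2^{-j}\langle|g|^s\rangle_{\Delta(x,2^j\tau)}
\lesssim\sum_{j\ge0}2^{-j}(1+j)^s\|g\|_{\mathrm{BMO}}^s .
$$

If $r>1$, assume instead that $g$ has mean zero on $\partial\Omega$. Then $\langle|Sg|\rangle_\Delta\lesssim\|Sg\|_{2s}\lesssim\|g\|_{2s}\lesssim\|g\|_{\mathrm{BMO}}$. ∎

## 5. Existence

Put $p_*=s/(s-1)$, which lies in $(1,2)$, and let $1\le p<p_*$. In Steps 1–3 the Dirichlet data are zero, and $f_N$ is the restriction of a function $f\in H^p(\partial\Omega)$. In Steps 1 and 2 we also assume that $f$ is bounded, and that it is an atom if $p=1$.

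**Step 1. The Neumann data on the whole boundary.** Let $w\in V$ be the weak solution, defined by

$$
\mathcal E(w,\phi)=\int_{\partial\Omega}f\phi\,d\sigma\qquad(\phi\in V).
$$

Take $q=p'$ if $p>1$, and $q=2s$ if $p=1$. In both cases $q>s$, so Corollary 6 gives

$$
\Big|\int f\,Sg\,d\sigma\Big|\lesssim\|f\|_{q'}\|g\|_{L^q(D)}\qquad(g\in\mathcal W).
$$

By the Hahn–Banach theorem there is a function $\tilde f$, vanishing on $N$, with $\|\tilde f\|_{q'}\lesssim\|f\|_{q'}$ and $\int f\,Sg\,d\sigma=\int\tilde fg\,d\sigma$ for all $g\in\mathcal W$. Put $h=f-\tilde f$, so that $h=f$ on $N$. By (2),

$$
\mathcal E(w,g)=\mathcal E(w,g-Sg)=\int f\,(g-Sg)\,d\sigma=\int hg\,d\sigma\qquad(g\in\mathcal W). \tag{7}
$$

Taking $g=1$ shows that $h$ has mean zero. If $p>1$, then $\|h\|_p\lesssim\|f\|_p$. If $p=1$, then $f$ is an atom, so (7) and Corollary 6 give

$$
\Big|\int hg\,d\sigma\Big|\le\|g-Sg\|_{\mathrm{BMO}}\lesssim\|g\|_{\mathrm{BMO}}
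$$

for all Lipschitz $g$. Hence $\|h\|_{H^1}\lesssim1$.

**Step 2. The Neumann solution solves the mixed problem.** By (P) there is a harmonic $u$ with $\partial_\nu u=h$ and $\|(\nabla u)^*\|_p\lesssim\|h\|_{H^p}$. Lemma 2 and (7) give

$$
\mathcal E(u_k,u_k)\le\int hu_k\,d\sigma=\mathcal E(w,u_k).
$$

So $\|\nabla u_k\|_{L^2(\Omega)}\le\|\nabla w\|_{L^2(\Omega)}$. Letting $k\to\infty$ gives $\nabla u\in L^2(\Omega)$, and hence $u\in W^{1,2}(\Omega)$.

By (G) and (7), $\mathcal E(u-w,g)=0$ for all $g\in C^\infty(\overline\Omega)$. These functions are dense in $W^{1,2}(\Omega)$, so $u-w$ is constant. Subtracting this constant from $u$, we have $u=0$ on $D$ and $\partial_\nu u=f$ on $N$. By Step 1, $\|(\nabla u)^*\|_p\lesssim\|f\|_p$ if $p>1$, and $\|(\nabla u)^*\|_1\lesssim1$ if $p=1$.

**Step 3. General Neumann data.** Write $f=\sum_j\lambda_jf_j$ with $\sum_j|\lambda_j|\le2\|f\|_{H^p}$. Here the $f_j$ are atoms if $p=1$, and bounded functions of unit $L^p$ norm if $p>1$. Let $u^{(j)}$ be the corresponding solutions from Step 2.

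Fix $X_0\in\Omega$. Integration along nontangential paths gives

$$
\big\|\big(u^{(j)}-u^{(j)}(X_0)\big)^*\big\|_p\lesssim\big\|(\nabla u^{(j)})^*\big\|_p\lesssim1 .
$$

Since $u^{(j)}=0$ on $D$ and $\sigma(D)\ge\kappa$, this also bounds $|u^{(j)}(X_0)|$. Therefore

$$
\sum_j|\lambda_j|\,\big\|(u^{(j)})^*+(\nabla u^{(j)})^*\big\|_p\lesssim\|f\|_{H^p}.
$$

It follows that $u=\sum_j\lambda_ju^{(j)}$ and the series of gradients converge locally uniformly in $\Omega$, and uniformly on almost every cone. Thus $u$ is harmonic, and nontangential limits can be taken term by term. We obtain $u=0$ on $D$, $\partial_\nu u=f$ on $N$, and $\|(\nabla u)^*\|_p\lesssim\|f\|_{H^p}$.

**Step 4. General Dirichlet data.** Extend $f_D$ and $f_N$ to $g\in H^{1,p}(\partial\Omega)$ and $f\in H^p(\partial\Omega)$, at most doubling their norms. By (P) there is a harmonic $U$ with boundary values $g$ and

$$
\|(\nabla U)^*\|_p+\|\partial_\nu U\|_{H^p}\lesssim\|g\|_{H^{1,p}} .
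$$

Add to $U$ the solution from Step 3 with data $f-\partial_\nu U$. The sum solves (MP) and satisfies the required estimate. Together with Section 3, this proves Theorem 1, and hence Theorem A. ∎
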